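# Shorter pulse sequences and speed limits for quantum gates on indirectly coupled spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulse sequences in magnetic resonance and quantum computing should be short, because the spins relax while they run. We study the minimum time of gates between the ends of an Ising chain with coupling $J$, allowing arbitrary fast rotations of single spins. For the three-spin trilinear gate of Yuan *et al.*, we give a constant pulse that is shorter than their four-pulse sequence at every angle $\theta\in[\pi/4,\pi/2]$. We also prove that no sequence improves on theirs to leading order as $\theta\to0$. On $n$ spins, we show that this gate, the $n$-body rotation and every nonproduct gate on the two end spins have minimum time $[n+O(n^{1/3})]/(\pi J)$. The best earlier rate was $1.269/(\pi J)$ per spin. For the first two gates we also determine the minimum time up to an absolute factor, uniformly in $n$ and $\theta$.

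## I. Introduction

Steering coupled spins through a prescribed unitary transformation is a basic task in magnetic resonance and in quantum computing. Rotations of single spins are usually fast, so the couplings set the duration of a gate and hence the loss to relaxation. For two spins the minimum time of every gate is known [1,2]. Short sequences have also been found for three spins in a line [3–5] and for longer chains [6–9]. There, optimality usually means extremality, or optimality within a restricted family of controls, and evidence about arbitrary controls has been numerical [10].

Yuan, Wei, Zhang, Glaser and Khaneja [5] derived a four-pulse sequence for a trilinear gate on three spins. They used it to build gates between uncoupled spins and multi-body interactions. In this article we allow all local controls. We shorten their sequence on the upper half of its range of angles, and prove it asymptotically optimal at small angles. We then solve the corresponding problem on long chains to leading order, with explicit sequences and a matching lower bound.

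Section II describes the model and reviews earlier results. Section III presents the new sequences and bounds, Section IV gives parameters for an NMR implementation, and Section V concludes. The longer derivations are in the appendices.

## II. Time optimal control for linearly coupled spins

Consider $n\ge3$ spins with equal Ising couplings $J$ between neighbors, and put $m=n-1$. Let $X_k,Y_k,Z_k$ be the Pauli matrices of spin $k$. With time in units of $1/(\pi J)$, the coupling Hamiltonian is

$$H_d=\frac12\sum_{k=1}^{m}Z_kZ_{k+1}.$$

A pulse sequence alternates free evolution with instantaneous local unitaries. Its duration is the total time of free evolution. As in [1,3], $t^*(U)$ is the infimum of the $T$ for which $U$ is, up to a phase, a limit of sequences of duration at most $T$.

By the Trotter formula, any convex combination of locally rotated copies of $H_d$, plus single-spin fields, can be run at a cost equal to its duration. The coefficients may depend on time. Since $\pi$ pulses produce every pattern of signs on the bonds, $\frac12\sum u_k(t)Z_kZ_{k+1}$ is available whenever $|u_k|\le1$. In particular $t^*(U^\dagger)=t^*(U)$.

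For $0<\theta\le\pi/2$, define

$$G_n(\theta)=\exp\Big[-\frac{i\theta}{2}\big(X_1Z_2\cdots Z_{n-1}Y_n+Y_1Z_2\cdots Z_{n-1}X_n\big)\Big],$$

$$P_n(\theta)=\exp\Big[-\frac{i\theta}{2}Z_1Z_2\cdots Z_n\Big].$$

The gate $G_3(\theta)$ is the gate $e^{\theta S_1}$ of [5]. We will compare with the following results.

*Three spins.* The geodesic pulse of [3] produces $P_3(\theta)$ in time $\sqrt{\theta(2\pi-\theta)}$. The sequence of [5] produces $G_3(\theta)$ in a time that can be written

$$f(\theta)=2\arctan\sqrt{\sin\theta}+2\arcsin\sqrt{\sin\theta}=4\sqrt\theta+O(\theta^{3/2}).$$

It is optimal among sequences that switch between $\pm\frac12(X_1X_2+X_2X_3)$ and $\pm\frac12(Y_1Y_2+Y_2Y_3)$.

One can also simulate the planar coupling $\frac14\sum(X_kX_{k+1}+Y_kY_{k+1})$ and use perfect or fractional state transfer [9,11]. In our units this produces $G_3(\theta)$ in time $\sqrt{8\theta(\pi-\theta)}$.

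*Long chains.* At fixed angle, CNOT ladders and the protocols of [6,8,9] cost asymptotically $\pi/2$ per spin. The fastest rate known to us is $1.269$ per spin, obtained for coherence transfer in [7]. For each fixed $n$, Clinton, Bausch and Cubitt [12] produce $P_n(\theta)$ in time $O(\theta^{1/m})$.

## III. Quantum gates between indirectly coupled spins

### A. Three-spin sequences

A Hadamard rotation of every spin turns $H_d$ into $\frac12(X_1+X_3)X_2$. In this frame we apply constant fields to all three spins.

**Theorem 1.** *Let*

$$\tau(\theta)=\sqrt{\tfrac83\,\theta(2\pi-\theta)},\qquad \mu=\frac{\pi-\theta}{\tau},\qquad \delta=\sqrt{\mu^2+\tfrac12}.$$

*Evolution for time $\tau$ under*

$$H=\tfrac12(X_1+X_3)X_2+\tfrac{\delta}{2}(Z_1+Z_3)+\tfrac{3\mu}{2}Z_2$$

*produces $G_3(\theta)$ up to local unitaries. Moreover, $\tau(\theta)<f(\theta)$ for $\pi/4\le\theta\le\pi/2$.*

*Proof.* For spins 1 and 3 use the states $|00\rangle$, $|11\rangle$, $|t\rangle=(|01\rangle+|10\rangle)/\sqrt2$ and $|s\rangle=(|01\rangle-|10\rangle)/\sqrt2$. Label spin 2 by the eigenvalue $z=\pm1$ of $Z_2$.

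The state $|s,z\rangle$ has energy $3\mu z/2$. The states $|00,-z\rangle$, $|t,z\rangle$, $|11,-z\rangle$ span an invariant subspace, on which

$$H+\frac{\mu z}{2}=\begin{pmatrix}\delta-\mu z&1/\sqrt2&0\\ 1/\sqrt2&2\mu z&1/\sqrt2\\ 0&1/\sqrt2&-\delta-\mu z\end{pmatrix}.$$

This matrix has trace zero and determinant $2\mu z(\mu^2-\delta^2+\frac12)=0$. Its square has trace $8\mu^2+3$. Its eigenvalues are therefore $0,\pm\Omega$, with $\Omega^2=4\mu^2+\frac32$. Our choice of $\tau$ gives $\Omega\tau=2\pi$, so $e^{-iH\tau}=e^{i\mu\tau z/2}$ on the whole subspace.

The operator $N=\frac12(X_1X_3+Y_1Y_3)$ equals $1$ on $|t\rangle$, $-1$ on $|s\rangle$, and $0$ on the other two states. Collecting the phases, and using $\mu\tau=\pi-\theta$ and $e^{i\pi NZ_2}=Z_1Z_3$, we get

$$e^{-iH\tau}=e^{-i\mu\tau Z_2/2}\,e^{i\mu\tau NZ_2}=e^{-i(\pi-\theta)Z_2/2}\,Z_1Z_3\,e^{-i\theta NZ_2}.$$

Conjugation by $(X_3+Y_3)/\sqrt2$ turns the last factor into $G_3(\theta)$. The inequality $\tau<f$ is proved in Appendix A. ∎

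The pulse makes a three-level system complete a closed cycle, as the pulse of [3] does with two levels. Equally spaced spectra are used in a related way for fractional revival [13] and for reversing an Ising chain [8]. The time $\tau$ is also below the planar time $\sqrt{8\theta(\pi-\theta)}$ for every $\theta<\pi/2$. The two agree at $\theta=\pi/2$.

At small angles the four-pulse sequence cannot be improved to leading order, whatever controls are used.

**Theorem 2.** *There is a constant $C_0$ such that, for $0<\theta\le\pi/2$,*

$$\max\Big\{4\sqrt\theta-C_0\theta,\ \sqrt{\theta(2\pi-\theta)}\Big\}\le t^*(G_3(\theta))\le\min\{f(\theta),\tau(\theta)\}.$$

*In particular, $t^*(G_3(\theta))=4\sqrt\theta+O(\theta)$.*

The first lower bound is derived in Appendix B and the second in Appendix C. To leading order, the two terms of the gate are signed areas swept by closed curves. Once the pulses on the middle spin are fixed, these areas are limited by two eigenvalues of an integral operator. We show that the square path of [5] maximizes the modulus of their product.

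### B. Quantum gates on the ends of a long chain

Expand a traceless Hermitian operator $O$ in Pauli strings. We say that a string *ends at* $k$ if its last nonidentity factor acts on spin $k$. Let $p_k(O)$ be the sum of the squared coefficients of these strings. Define

$$\eta(U)^2=\max_{|\mathbf e|=1}\ p_n\big(U\,(\mathbf e\cdot\boldsymbol\sigma_1)\,U^\dagger\big),\qquad \boldsymbol\sigma_k=(X_k,Y_k,Z_k).$$

Conjugating $X_1$ shows that $\eta\ge\sin\theta$ for $G_n(\theta)$ and $P_n(\theta)$. For a gate acting only on spins 1 and $n$, $\eta$ is independent of $n$, and it vanishes only for product gates. For CNOT and SWAP it equals 1.

**Theorem 3.** *Let $U$ be $G_n(\theta)$, $P_n(\theta)$, or any nonproduct gate on spins $1$ and $n$. With an absolute constant $C_1$,*

$$m-\frac12\Big(3\ln\frac1{\eta(U)}\Big)^{2/3}m^{1/3}\ \le\ t^*(U)\ \le\ m+C_1m^{1/3}.$$

*If $\eta(U)=1$ and $m$ is sufficiently large, then also $t^*(U)\ge m+m^{1/3}/20$.*

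The optimal cost is therefore exactly $1/(\pi J)$ per spin, which is 21% below the rate of [7] and 36% below the conventional rate. The theorem covers the planar and Heisenberg gates between the end spins, which [5] constructed for $n=3$. For CNOT, SWAP, $G_n(\pi/2)$ and $P_n(\pi/2)$, it also shows that the correction has order exactly $m^{1/3}$.

The lower bounds, derived in Appendix C, rest on one observation. A Pauli string can advance past spin $k$ only if it ends in $X_k$ or $Y_k$, and it then arrives ending in $Z_{k+1}$. The weight at a spin is thus shared between what can leave and what can be replenished, and no rotation avoids this sharing.

The sequence, derived in Appendix D, has three steps. It carries the end spins to the middle of the chain in wave packets of width about $m^{1/3}$, applies a gate on four spins there, and reverses the transport. This width is familiar from approximate state transfer [14]. Here the packets have finite support and keep their shape, so the gate is exact.

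### C. Multi-body interactions at small angles

Hamiltonian simulation requires angles that may be very small compared with $1/n$. The next result holds uniformly in both parameters.

**Theorem 4.** *For all $n\ge3$ and $0<\theta\le\pi/2$,*

$$\frac2e\,m(\sin\theta)^{1/m}\le t^*(G_n(\theta))\le 11\,m\Big(\sin\frac\theta2\Big)^{1/m}.$$

*The same lower bound holds for $P_n(\theta)$, with the upper bound $22\,m(\sin\frac\theta4)^{1/m}$.*

Both minimum times thus lie within absolute constant factors of $m\,\theta^{1/m}$. For four spins, the nested sequence of [5] takes time of order $\theta^{1/4}$, and [12] improved this to $\theta^{1/3}$. Theorem 4 adds the sharp dependence on $n$ to the exponent of [12].

## IV. Parameters for NMR

No experiment or simulation was performed. The table evaluates the three closed formulas for $G_3(\theta)$, in units of $1/(\pi J)$.

| $\theta$ | Four pulses [5] | Planar transfer | Theorem 1 |
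|---|---|---|---|
| $\pi/4$ | 3.396 | 3.848 | 3.393 |
| $\pi/3$ | 3.891 | 4.189 | 3.824 |
| $3\pi/8$ | 4.114 | 4.302 | 4.005 |
| $\pi/2$ | 4.712 | 4.443 | 4.443 |

The pulse of Theorem 1 uses resonant rf amplitudes $J\delta/2$ on the end spins and $3J\mu/2$ on the middle spin. It needs no Trotter switching. For the values $J=88$ Hz and $\theta=\pi/2$ used in [5], the amplitudes are 34.8 Hz and 46.7 Hz. The duration is 16.07 ms, compared with 17.05 ms.

## V. Conclusion

We shortened the trilinear gate of [5] for $\theta\ge\pi/4$, and determined its minimum time under arbitrary local control as $\theta\to0$. On long chains we determined the minimum time of this gate, of multi-body rotations and of gates between the end spins to leading order.

Two questions remain. We have not shown that $\min\{f,\tau\}$ is the exact three-spin optimum at finite angle. We have also not optimized $C_1$, so the gain in Theorem 3 is asymptotic in the length of the chain.

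## Appendix A: Comparison of the three-spin times

At $\theta=\pi/4$, the inequalities $\tan0.699<2^{-1/4}$ and $\sin0.998<2^{-1/4}$ give $f>3.394>\pi\sqrt{7/6}=\tau$. It remains to show that $f'>\tau'$ on $[\pi/4,\pi/2)$.

Put $c_\pm=\cos\frac\theta2\pm\sin\frac\theta2$, so that $c_\pm^2=1\pm\sin\theta$. Then $f'=(c_++c_-/c_+)/\sqrt{\sin\theta}$. Concavity gives $c_-\ge1-2\theta/\pi$, and hence

$$\theta f'^2\ge\frac{\theta}{\sin\theta}\,(1+\sin\theta+2c_-)\ge3+\theta-\frac{4\theta}{\pi}.$$

The function $\theta\tau'^2=\frac83(\pi-\theta)^2/(2\pi-\theta)$ is convex. At the two endpoints it equals $6\pi/7$ and $4\pi/9$, while the linear bound equals $2+\pi/4$ and $1+\pi/2$. The linear bound is larger at both, and hence throughout. ∎

## Appendix B: Lower bound at small angles

Let $\theta$ be small. Take a sequence of duration $T\le f(\theta)+\theta$ whose propagator is within $\theta^2$ of $G_3(\theta)$, up to a phase. It suffices to prove $T^2\ge16\theta-O(\theta^{3/2})$, uniformly over such sequences.

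In the frame that follows the pulses, the Hamiltonian is

$$H(t)=\tfrac12\big(\mathbf a\cdot\boldsymbol\sigma_1+\mathbf c\cdot\boldsymbol\sigma_3\big)\,\mathbf b\cdot\boldsymbol\sigma_2,$$

with piecewise constant unit vectors $\mathbf a(t),\mathbf b(t),\mathbf c(t)$. Its propagator is $KG_3(\theta)+O(\theta^2)$, where $K$ is local.

Since $T=O(\sqrt\theta)$, we have $K=e^{\Lambda}$, where $\Lambda=O(\sqrt\theta)$ contains only scalar and one-spin terms. Taking logarithms and using the Magnus expansion gives

$$-i\int_0^T H\,dt-\frac12\iint_{s<t}[H(t),H(s)]\,ds\,dt=\Lambda+\log G_3(\theta)+O(\theta^{3/2}).\tag{B1}$$

The first integral contains only two-spin terms. The second contains only one-spin and three-spin terms.

Put $\beta=(b_x,b_y)$ and $\beta\wedge\beta'=\beta_x\beta'_y-\beta_y\beta'_x$. On real $L^2[0,T]$ define the compact symmetric operator

$$(\mathcal Kg)(t)=\frac12\int_0^T\operatorname{sgn}(t-s)\,\beta(t)\wedge\beta(s)\,g(s)\,ds.$$

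For $j,l\in\{x,y\}$, the coefficient of $\sigma_{1j}Z_2\sigma_{3l}$ on the left of (B1) is $-\frac i2W_{jl}$, where $W_{jl}=\langle a_j,\mathcal Kc_l\rangle$. Comparing terms gives

$$\int a_j\beta\,dt=O(\theta^{3/2}),\qquad \int c_j\beta\,dt=O(\theta^{3/2}),\qquad W=\theta\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\theta^{3/2}).$$

We make the eight scalar integrals exactly zero by appending one segment for each. The segments have $(\mathbf a,\mathbf b,\mathbf c)=(\pm\mathbf e_j,\mathbf e_l,\mathbf e_z)$ or $(\mathbf e_z,\mathbf e_l,\pm\mathbf e_j)$. This changes $T$ by $O(\theta^{3/2})$ and $W$ by $O(\theta^2)$.

Now $a_x,a_y,c_x,c_y$ lie in $\mathcal H_0=\{g:\int g\beta\,dt=0\}$. Let $\mathcal K_0$ be the compression of $\mathcal K$ to $\mathcal H_0$.

**Lemma 1.** *Any two eigenvalues of $\mathcal K_0$, counted with multiplicity, satisfy $|\lambda_1\lambda_2|\le T^2/64$.*

The lemma bounds the norm of the second exterior power of $\mathcal K_0$. Since $\|a_x\|^2+\|a_y\|^2\le T$, and likewise for $\mathbf c$,

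$$|\det W|\le\frac{T^2}{64}\,\|a_x\|\,\|a_y\|\,\|c_x\|\,\|c_y\|\le\Big(\frac{T^2}{16}\Big)^2.$$

As $\sqrt{|\det W|}=\theta+O(\theta^{3/2})$, the required bound follows.

*Proof of Lemma 1.* We may assume that both eigenvalues are nonzero. Let $g_1,g_2$ be orthonormal eigenfunctions. On $\mathcal H_0$ we have $(\mathcal Kg)(t)=\beta(t)\wedge\int_0^tg\beta\,ds$.

*Case I: equal signs.* We use Fourier series, as in Hurwitz's proof of the isoperimetric inequality. Regard $\beta$ as complex, and let $h_{i\nu}$ be the coefficients of $g_i\beta$ in the basis $e^{2\pi i\nu t/T}/\sqrt T$. Then $h_{i0}=0$, and

$$\lambda_1+\lambda_2=-\frac{T}{2\pi}\sum_{\nu\ne0}\frac{q_\nu}{\nu},\qquad q_\nu=|h_{1\nu}|^2+|h_{2\nu}|^2.$$

Because $|\beta|\le1$, the map $(z_1,z_2)\mapsto(z_1g_1+z_2g_2)\beta$ on $\mathbb C^2$ is a contraction. Hence $q_\nu\le1$ and $\sum q_\nu\le2$. It follows that $|\lambda_1+\lambda_2|\le3T/(4\pi)$, so $\lambda_1\lambda_2\le(3T/8\pi)^2<T^2/64$.

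*Case II: $\lambda_1<0<\lambda_2$.* We use Prüfer angles. Put $\mu_i=1/|\lambda_i|$, and rescale time so that $\mu_1\mu_2=1$. We must show that $T\ge8$.

The orthogonal complement of $\mathcal H_0$ consists of the functions $\beta(t)\wedge y_0$ with $y_0$ constant. So there are closed plane curves $y_i(t)$ with

$$\dot y_i=g_i\beta,\qquad \lambda_ig_i=\beta\wedge y_i.$$

Each $y_i$ is a nontrivial solution of a linear differential equation, so it never vanishes. Let $\varphi_i$ be its polar angle and $n_i$ a unit vector perpendicular to it. Then

$$\dot\varphi_1=\mu_1(\beta\cdot n_1)^2,\qquad \dot\varphi_2=-\mu_2(\beta\cdot n_2)^2.$$

Neither angle is constant. The curves therefore wind $N_1,N_2\ge1$ times in opposite senses, with $2\pi N_i\le\mu_iT$. If $N_1N_2\ge2$, then $T^2\ge8\pi^2>64$.

Otherwise, $\chi=\varphi_1-\varphi_2$ increases by $4\pi$ and $\varphi_1+\varphi_2$ returns to its initial value. Put

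$$w=\frac1{1+|\cos\chi|},\qquad \sigma=\frac{\mu_1+\mu_2}{2}\ge1,\qquad d=\frac{\mu_2-\mu_1}{2},$$

so that $d^2=\sigma^2-1$. Then

$$w\dot\chi+d(\dot\varphi_1+\dot\varphi_2)=\beta^TM\beta,\qquad M=\mu_1(w+d)\,n_1n_1^T+\mu_2(w-d)\,n_2n_2^T.$$

We have $\operatorname{tr}M=2\sigma w-2d^2\le2$ and $\det M=(w^2-d^2)\sin^2\chi$. The identity $1-2w+w^2\sin^2\chi=0$ gives

$$\det(1-M)=-2(\sigma-1)w+d^2(2-\sin^2\chi)\ge(\sigma-1)^2\ge0.$$

Thus $1-M$ is positive semidefinite, and $\beta^TM\beta\le1$. Integrating over $[0,T]$,

$$T\ge\int_0^{4\pi}\frac{d\chi}{1+|\cos\chi|}=8.\qquad∎$$

## Appendix C: Speed limits for arbitrary local controls

Let $O(t)$ be the evolution of $\mathbf e\cdot\boldsymbol\sigma_1$ under a pulse sequence. We use the norm in which the Pauli strings are orthonormal. Put $p_k=p_k(O(t))$ and $Q_k=\sum_{l>k}p_l$. Local unitaries leave these quantities unchanged.

Such weights are standard in work on Frobenius light cones [15], and [4,7] use similar variables for restricted controls. We split them as

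$$p_k=\xi_k^2+\zeta_k^2,$$

where $\xi_k^2$ is the weight of the strings ending in $X_k$ or $Y_k$, and $\zeta_k^2$ is the weight of those ending in $Z_k$.

**Lemma 2.** *During free evolution, $|\dot Q_k|\le2\xi_k\zeta_{k+1}$. Consequently, if differentiable functions $\Phi_k(t)$ satisfy*

$$\dot\Phi_k\le0,\qquad \dot\Phi_k\dot\Phi_{k+1}\ge(\Phi_{k+1}-\Phi_k)^2,\tag{C1}$$

*then $\sum_k\Phi_kp_k$ never increases.*

*Proof.* Let $\Pi_k$ project onto the strings that end at or before $k$. The maps $\mathcal L_l=-\frac i2[Z_lZ_{l+1},\,\cdot\,]$ are antisymmetric, and they commute with $\Pi_k$ for $l\ne k$. Hence

$$\dot Q_k=2\big\langle(1-\Pi_k)O,\ \mathcal L_k\Pi_kO\big\rangle.$$

On the range of $\Pi_k$, the map $\mathcal L_k$ annihilates every string except those ending in $X_k$ or $Y_k$. It maps these isometrically to strings ending in $Z_{k+1}$. This proves the first claim. It follows that

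$$\frac{d}{dt}\sum_k\Phi_kp_k\le\sum_{k=1}^{m}\Big(\dot\Phi_k\xi_k^2+\dot\Phi_{k+1}\zeta_{k+1}^2+2|\Phi_{k+1}-\Phi_k|\,\xi_k\zeta_{k+1}\Big).$$

By (C1), every summand is nonpositive. ∎

The resulting inequalities pass to limits of sequences, so below we take $T=t^*(U)$.

### 1. Exponential weights

For $\kappa>0$, the functions $\Phi_k=e^{2\kappa(k-1)-2t\sinh\kappa}$ satisfy (C1) with equality in the second condition. Hence $\eta^2\Phi_n(T)\le1$. With $\ell=\ln(1/\eta)$, this reads

$$T\ge\frac{\kappa m-\ell}{\sinh\kappa}\ge m-\frac{m\kappa^2}{6}-\frac{\ell}{\kappa}.$$

Choosing $\kappa=(3\ell/m)^{1/3}$, or letting $\kappa\to0$ if $\ell=0$, gives the first lower bound of Theorem 3. Choosing $\kappa=1+\ell/m$ in the first inequality gives $T\ge\frac2e\,m\,\eta^{1/m}$, which proves the lower bounds of Theorem 4.

### 2. Oscillating weights

Suppose $\eta=1$. Put

$$h=m^{-1/3},\qquad v=\sqrt{1+\tfrac1{16}\sin^2h},\qquad \omega=\frac{2\tan h}{v},$$

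$$\Phi_k=k-vt+\frac1{4\omega}\sin(2hk-\omega t+\phi).$$

Clearly $\dot\Phi_k<0$. With $\alpha=(2k+1)h-\omega t+\phi$, direct calculation gives

$$\Phi_{k+1}-\Phi_k=1+\tfrac14v\cos h\cos\alpha,$$

$$\dot\Phi_k\dot\Phi_{k+1}=1+\tfrac12v\cos h\cos\alpha+\tfrac1{16}\cos^2\alpha.$$

Since $v\cos h\le1$, condition (C1) holds. Therefore $\Phi_n(T)\le\Phi_1(0)$ for every $\phi$, which means

$$vT-m\ge\frac1{2\omega}\Big|\sin\Big(\frac{\omega T}{2}-hm\Big)\Big|.$$

Write $T=m+Dm^{1/3}$. We already know that $D\ge0$. If $D\le1/20$, multiplying by $h$ and expanding gives, uniformly in $D$,

$$D+\frac1{32}\ge\frac14\sin\Big(D+\frac{29}{96}\Big)-o(1).$$

The difference $\frac14\sin(D+\frac{29}{96})-D-\frac1{32}$ decreases with $D$, and it exceeds $0.004$ at $D=1/20$. This is a contradiction for large $m$, and proves the last claim of Theorem 3.

### 3. Three spins

Let $n=3$, start from $O=X_1$, and put $z=\sqrt{p_1}+i\sqrt{p_3}$. Lemma 2 gives

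$$|\dot z|^2\le\zeta_2^2+\xi_2^2=p_2=1-|z|^2.$$

This constraint survives uniform limits, which exist by the Arzelà–Ascoli theorem. For $G_3(\theta)$ we have $z(0)=1$ and $z(T)=e^{i\theta}$. We now apply the isoholonomic inequality [16], including its short proof.

On each interval where $p_2>0$, choose $\gamma$ with $p_2\dot\gamma=-\operatorname{Im}(\bar z\dot z)$. Set $\psi=(z,\sqrt{p_2}\,e^{i\gamma})$, with second component zero elsewhere. Then $\psi$ is a Lipschitz curve of unit vectors with

$$\langle\psi,\dot\psi\rangle=0,\qquad |\dot\psi|\le1,\qquad \psi(T)=e^{i\theta}\psi(0).$$

Here we used $|\dot\psi|^2=|\dot z|^2/p_2$ where $p_2>0$.

The Fourier weights of $\psi$ on the frequencies $\omega_\nu=(\theta+2\pi\nu)/T$ thus have mean zero and second moment at most 1. Averaging $(\omega_\nu-\omega_0)(\omega_\nu-\omega_{-1})\ge0$ gives $T^2\ge\theta(2\pi-\theta)$, which completes Theorem 2.

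The same argument applies to $P_3(\theta)$. For $\theta\le\pi/2$, the pulse that [3] showed to be extremal is therefore globally optimal.

## Appendix D: Pulse sequences for long chains

### 1. Reduction to transport

Average $\frac12\sum u_kX_kX_{k+1}$ and $\frac12\sum u_kY_kY_{k+1}$, and rotate spin $k$ about $z$ by $k\pi/2$. This makes available

$$H_u=\frac14\sum_ku_k(t)\,(X_kY_{k+1}-Y_kX_{k+1}),\qquad |u_k|\le1.$$

With the Jordan–Wigner modes $c_k=Z_1\cdots Z_{k-1}(X_k+iY_k)/2$, we have

$$-iH_u=\frac12\sum_k u_k\,(c_{k+1}^\dagger c_k-c_k^\dagger c_{k+1}).$$

The propagator $V$ fixes the vacuum $|0\cdots0\rangle$. It maps $\sum x_kc_k^\dagger$ by conjugation to an operator of the same form, where

$$\dot x_k=\tfrac12(u_{k-1}x_{k-1}-u_kx_{k+1}),\qquad u_0=u_n=0.\tag{D1}$$

Write $e_k$ for the coordinate vectors. A rotation by angle $\alpha$ in the plane of $e_k,e_{k+1}$ costs $2|\alpha|$.

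**Lemma 3.** *Let $p(t)$ be a Lipschitz path of probability vectors, and let $Q_k=\sum_{l>k}p_l$. If $|\dot Q_k|\le\sqrt{p_kp_{k+1}}$, then $x_k=\sqrt{p_k}$ solves (D1) for controls with $|u_k|\le1$.*

*Proof.* Take $u_k=\dot Q_k/(x_kx_{k+1})$, and $u_k=0$ where the denominator vanishes. Since $|\dot p_k|\le2\sqrt{p_k}$, each $x_k$ is Lipschitz. Where $x_k>0$, equation (D1) is the identity $\dot p_k=\dot Q_{k-1}-\dot Q_k$. Where $x_k=0$, both sides vanish almost everywhere. ∎

### 2. An exact traveling packet

Fix an integer $w\ge3$, and put $\kappa=\pi/w$ and $v=\cos^6\kappa$. Let $\rho(s)=\sin^4\kappa s$ on $[0,w]$, and $\rho=0$ elsewhere. The packet at position $a$ is

$$p_k=\frac1{\mathcal N}\int_{k-1}^{k}\rho(s-a)\,ds,\qquad \mathcal N=\int\rho.$$

It has $\dot Q_k=\dot a\,\rho(k-a)/\mathcal N$. By Lemma 3, it can move at speed $\dot a=v$ provided that

$$v^2\rho(s)^2\le\int_0^1\rho(s-y)\,dy\int_0^1\rho(s+y)\,dy.\tag{D2}$$

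To prove (D2), take $0<s<w$ and $0\le y\le1$. Writing $(\cdot)_+$ for the positive part,

$$\rho(s\pm y)=\rho(s)\cos^4(\kappa y)\,\big(1\pm\cot(\kappa s)\tan(\kappa y)\big)_+^4.$$

Substitute $z=\tan(\kappa y)/\tan\kappa$, for which $dy\ge\cos^2\kappa\,dz$. With $q=\cot(\kappa s)\tan\kappa$, this gives

$$\int_0^1\rho(s\pm y)\,dy\ge v\,\rho(s)\,I(\pm q),\qquad I(q)=\int_0^1(1+qz)_+^4\,dz.$$

For $q\ge-1$ we have $I(q)=1+2q+2q^2+q^3+q^4/5$. So for $0\le q\le1$,

$$I(q)I(-q)=1+\tfrac25q^4-\tfrac15q^6+\tfrac1{25}q^8\ge1.$$

For $q\ge1$ we have $I(-q)=1/(5q)$ and $I(q)\ge5q$. Thus $I(q)I(-q)\ge1$ for all $q$, and (D2) follows.

### 3. Upper bound of Theorem 3

Every unitary on a fixed number of adjacent spins is a product of boundedly many neighboring CNOTs and local gates. We may therefore assume that $n$ is large. Put $L=\lfloor n/2\rfloor$ and $w=\lceil m^{1/3}\rceil$.

Consider two packets at positions $a$ and $a+w+1$. Their supports are disjoint, and each uses only bonds inside its own support. They can therefore move simultaneously. On spins $1,\dots,L$ we proceed as follows.

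1. Map $e_1,e_2$ to the two packets with $a=0$. They are orthonormal vectors on $2w+1$ sites, so at most $4w$ rotations in adjacent planes suffice, each costing at most $2\pi$.
2. Move the packets at speed $v$ until $a=L-2w-1$.
3. Map them to $e_{L-1},e_L$, as in step 1.

Run the mirror construction on spins $L+1,\dots,n$ at the same time, with $u_L=0$. The resulting $V$ sends the modes $1,2,n-1,n$ to the modes $L-1,L,L+1,L+2$. Its duration is at most

$$\frac{m}{2v}+16\pi w=\frac m2+O(m^{1/3}).$$

Suppose that $U$ is a polynomial in operators quadratic in the modes $1,2,n-1,n$ and their adjoints. Then $VUV^\dagger$ acts only on the four middle spins, and costs $O(1)$. Writing $U=V^\dagger(VUV^\dagger)V$ gives $t^*(U)\le m+O(m^{1/3})$.

The strings $X_1Z_2\cdots Z_{n-1}Y_n$ and $Y_1Z_2\cdots Z_{n-1}X_n$ are quadratic in modes 1 and $n$. This covers $G_n(\theta)$, and also $P_n(\theta)$ after local rotations.

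For a gate on the end spins, first conjugate by $\mathrm{CNOT}_{1\to2}\,\mathrm{CNOT}_{n\to n-1}$, at cost $O(1)$. The generators $X_1,Z_1,X_n,Z_n$ become $X_1X_2,Z_1,X_{n-1}X_n,Z_n$. All four are quadratic in the required modes. ∎

### 4. Upper bounds of Theorem 4

We have $X_1G_n(\theta)X_1=\exp[\theta(c_n^\dagger c_1-c_1^\dagger c_n)]$. This gate fixes the vacuum and rotates the plane of $e_1,e_n$ by $\theta$. Put $r=(\sin\frac\theta2)^{1/m}$.

*Case I: $r\le1/2$.* For $\epsilon\in\{0,r^{2m}\}$ and $0\le s\le1$, define a probability vector by $Q_0=1$ and

$$Q_k=\epsilon+s^{2k}(r^{2k}-\epsilon),\qquad 1\le k\le m.$$

Then, for every site and every bond respectively,

$$p_k\ge(sr)^{2k-2}(1-r^2),\qquad |\dot Q_k|\le2mr\,|\dot s|\,(sr)^{2k-1}.$$

Lemma 3 therefore applies with $|\dot s|=(1-r^2)/(2mr)$. Raise $s$ from 0 to 1 with $\epsilon=0$, and then lower it to 0 with $\epsilon=r^{2m}$. In time $4mr/(1-r^2)$, this gives a propagator $V$ that sends $e_1$ to

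$$x=\cos\tfrac\theta2\,e_1+\sin\tfrac\theta2\,e_n.$$

The local gate $Z_1$ acts on the modes as the reflection $e_1\mapsto-e_1$. Hence $VZ_1V^\dagger$ is the reflection $x\mapsto-x$. The product $VZ_1V^\dagger Z_1$ fixes the vacuum and performs the required rotation by $\theta$. It costs $8mr/(1-r^2)<11mr$.

*Case II: $r>1/2$.* Bring $e_1$ and $e_n$ to adjacent sites by at most $m/2$ rounds of quarter turns, each costing $\pi$. Rotate by $\theta$ and return. The cost is at most $\pi(m+1)\le\frac32\pi m<11mr$.

Finally, the two strings in $G_n$ commute, so

$$G_n(\theta/2)\,X_1G_n(\theta/2)X_1=\exp\big[-\tfrac{i\theta}{2}X_1Z_2\cdots Z_{n-1}Y_n\big].$$

This gate is locally equivalent to $P_n(\theta)$, which gives the remaining bound. ∎
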